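\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{De}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.\ }}

\begin{document}

\title{\bf Which sets are Gabor frame sets?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the frame set $\cF(g)$ of a continuous window $g$ in the Wiener space. We prove a reciprocity law valid for all such windows: failure of the frame property on a lattice of rational density forces failure on certain lattices which are not its sublattices. We then show that this completes the list of general restrictions. Up to an arbitrarily thin strip along one axis, the frame sets are exactly the open subsets of $\{\alpha\beta<1\}$ which respect passage to sublattices and the reciprocity law.
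\end{abstract}

\section{Introduction}

A central problem of Gabor analysis is to describe the frame set
\[
\cF(g)=\big\{(\alpha,\beta)\in\R_+^2:\ \{e^{2\pi i\beta nt}g(t-\alpha m)\}_{m,n\in\Z}\ \text{is a frame for } L^2(\R)\big\}.
\]
We take $g$ in the Wiener space $W_0$ of continuous functions with $\|g\|=\sum_n\max_{[n,n+1]}|g|<\infty$. This space contains the Feichtinger algebra $M^1$. Three restrictions on $\cF(g)$ are classical. It is open (\cite{FK} for $M^1$, Lemma~\ref{l:limit} below for $W_0$). It lies in $\Pi_+=\{\alpha\beta<1\}$, by the density theorem and the amalgam Balian--Low theorem \cite{BHW}. Finally,
\begin{equation}\label{sub}
(\alpha,\beta)\notin\cF(g)\ \Rightarrow\ (m\alpha,n\beta)\notin\cF(g),\qquad m,n\in\N .
\end{equation}

Beyond this, frame sets have mostly been studied one family of windows at a time. One has $\cF(g)=\Pi_+$ for the Gaussian \cite{Ly,SW} and for all continuous integrable totally positive functions \cite{GRS,TP}. Lyubarskii and Nes \cite{LN} found that odd windows fail on the hyperbolas $\alpha\beta=(n-1)/n$, and conjectured that the first Hermite function fails nowhere else in $\Pi_+$. This was recently proved by Faulhuber and Petersen \cite{FP}; see also \cite{LST,Le}. Other obstructions keep appearing: for characteristic functions \cite{DS}, B-splines \cite{LeN,Gr2}, higher Hermite functions \cite{HLV} and rational functions \cite{BKL}. The survey \cite{Gr1} asks what, in general, prevents a Gabor system from being a frame.

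In this article we treat all windows at once and ask which sets can be frame sets. It turns out that there is a fourth restriction. If $\alpha\beta=p/q$ in lowest terms and $r,e,m,n\in\N$ satisfy $q=re$ and $(mnp-1)e<r$, then
\begin{equation}\label{rec}
(\alpha,\beta)\notin\cF(g)\ \Rightarrow\ \Big(\frac{r\alpha}{mp},\frac{r\beta}{np}\Big)\notin\cF(g).
\end{equation}
For instance, failure at a point with $\alpha\beta=2/15$ forces failure at $(5\alpha/2,5\beta/2)$. Our main result, Theorem~\ref{th:main}, says that there is no fifth restriction in any half-plane $\alpha\ge\varepsilon$. For every open $U\subset\Pi_+$ which obeys \eqref{sub} and \eqref{rec}, and every $\varepsilon>0$, there is $g\in W_0$ with
\[
\cF(g)=U\cup S_\varepsilon,\qquad S_\varepsilon=\{(\alpha,\beta)\in\Pi_+:\alpha<\varepsilon\}.
\]
No density is excluded, and no regularity of $U$ is assumed.

Here is the plan. Section~\ref{S:pre} collects the frame criteria, and Section~\ref{S:rec} proves \eqref{rec}. That proof is a rank count in the matrix of \cite{LN}; its closest relative is Gr\"ochenig's argument for partitions of unity \cite{Gr2}. In Section~\ref{S:con} we build spaces of windows which fail on a given set. The construction borrows ideas from the independent sets of Mycielski \cite{My} and the Besicovitch sets of K\"orner \cite{Ko}. In Sections~\ref{S:rat} and \ref{S:irr} we remove all other failures by a general position argument of the kind used in \cite{SYC}. Section~\ref{S:ex} gives examples, and Section~\ref{S:conj} states what remains open.

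\section{Preliminaries}\label{S:pre}

We use the coordinates $a=\alpha$, $b=1/\beta$. Then $\Pi_+=\{a<b\}$, and \eqref{sub} leads from $(a,b)$ to $(ma,b/n)$. For $\omega=(x,a,b)$ put
\[
t_{jk}=x+aj+bk,\qquad \Gamma=\{t_{jk}:j,k\in\Z\},\qquad P_g(\omega)=\big(g(t_{jk})\big)_{j,k\in\Z}.
\]
We call the progression $(t_{jk})_k$ the $j$-th \emph{row} and $(t_{jk})_j$ the $k$-th \emph{column}. A \emph{null vector} of a matrix is a nonzero bounded sequence which it annihilates. We say that $g$ is \emph{good} on a set if this set lies in $\cF(g)$.

\medskip\noindent{\bf Theorem A} (Gr\"ochenig, Romero, St\"ockler \cite[Theorems 2.1 and 3.3]{GRS}). {\em Let $g\in W_0$. Then $(a,b)\notin\cF(g)$ if and only if $P_g(x,a,b)$ has a null vector for some $x\in\R$.}

\medskip In \cite{GRS} the shifts $g(\cdot+bk)$ are assumed stable. If they are not, both assertions hold, by Theorem 2.1 there and Ron--Shen duality; see \cite[Section 2]{Le}.

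We shall cut functions down to small neighborhoods of a closed set $F\subset\R$. Given $f,h\in W_0$ and a compact $C\subset\R_+^2$, call a \emph{limit matrix} any matrix
\[
\big(f(t_{jk})+s_{jk}h(t_{jk})\big),\qquad (a,b)\in C,\quad 0\le x\le a,
\]
with $s_{jk}\in[0,1]$ and $s_{jk}=0$ for $t_{jk}\notin F$. If $a/b$ is a rational constant on $C$, we also require that $s_{jk}$ depend only on the point $t_{jk}$.

\begin{Lemma}\label{l:limit}
{\rm (i)} The set $\{(g,a,b):(a,b)\in\cF(g)\}$ is open in $W_0\times\R_+^2$.

{\rm (ii)} If no limit matrix has a null vector, then $f+\chi h$ is good on $C$ for every continuous $\chi:\R\to[0,1]$ supported sufficiently close to $F$.
\end{Lemma}

\begin{proof}
In either case take a sequence of counterexamples, with null vectors $c$ given by Theorem A. Renumbering rows and columns, we may assume $\|c\|_\infty=1$, $|c_0|\ge1/2$ and $0\le x\le a$. Along a subsequence the parameters, all $c_k$ and all $\chi(t_{jk})$ converge. The tails of the row sums are uniformly small, so we obtain a null vector in the limit.
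\end{proof}

Rational ratios $a/b=p/q$ are always written in lowest terms. In this case $\Gamma=x+d\Z$, where $d=a/p$. For $|z|=1$ let $\cC_z$ be the $p$-dimensional space of sequences with $c_{k+p}=zc_k$.

\begin{Lemma}\label{l:bloch}
Let a matrix $M$ have summable rows and satisfy $M_{j+q,k-p}=M_{jk}$. If it has a null vector, then it has one in some $\cC_z$.
\end{Lemma}

\begin{proof}
$M$ is a block convolution operator, and its $q\times p$ symbol $S(z)$ describes its action on $\cC_z$. If $S(z)$ has rank $p$ for all $z$, then by Wiener's lemma $(S^*S)^{-1}S^*$ is the symbol of a left inverse on $\ell^\infty$.
\end{proof}

For $M=P_g(\omega)$ this gives the rank criterion of Zibulski and Zeevi \cite{ZZ}, in the form of \cite[Theorem 2]{LN}.

\section{A reciprocity law for rational densities}\label{S:rec}

\begin{Th}\label{th:rec}
The implication \eqref{rec} holds for every $g\in W_0$.
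\end{Th}

\begin{proof}
After a dilation $a=p$ and $b=q$, and the new point is $a'=r/m$, $b'=npe$. By Theorem A and Lemma~\ref{l:bloch} there are $x$, $z$ and $0\ne c\in\cC_z$ such that $G(t)=\sum_kc_kg(t+qk)$ vanishes on $x+p\Z$.

Let $c'$ range over the $r$-dimensional space of sequences with $c'_{k+r}=z^nc'_k$, and put $H(t)=\sum_kc'_kg(t+b'k)$. Since $rb'=npq$, we have $H(t+npq)=z^{-n}H(t)$. Hence the equation $H(x+a'j)=0$ depends only on $j$ modulo $mnpe$. Rearranging the sums gives
\[
\sum_{i=0}^{np-1}c_iH(t+qi)=\sum_{k=0}^{r-1}c'_kG(t+b'k).
\]
For $t=x+prl$, $0\le l<e$, the right side is zero, and the left side involves the equations with $j=m(pl+ei)$. These indices are distinct modulo $mnpe$, because $\gcd(p,e)=1$. So there are $e$ independent relations among the equations, and at most $(mnp-1)e<r$ equations are independent. Thus some $c'\neq0$ solves all of them.
\end{proof}

\begin{De}
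A set $U\subset\Pi_+$ is \emph{admissible} if it is open and neither \eqref{sub} nor \eqref{rec} leads from a point of $\R_+^2\setminus U$ to a point of $U$.
\end{De}

Every frame set is admissible. Suppose that the new point $(\alpha',\beta')$ in \eqref{rec} lies in $\Pi_+$, that is, $r<mnpe$. Then $e\ge2$. If $mnp=1$ we are in a case of \eqref{sub}. Otherwise $r>2(mnp-1)\ge mnp$, and hence
\begin{equation}\label{mono}
\alpha'>\alpha,\qquad \beta'>\beta,\qquad \alpha\beta<\tfrac12<\alpha'\beta'.
\end{equation}
In particular, $U\cup S_\varepsilon$ is admissible whenever $U$ is. The law \eqref{rec} will be used in the following form.

\begin{Cor}\label{c:arith}
Let $U$ be admissible, $(a,b)\in U$ and $(a_0,b_0)\notin U$, with $a/b=p/q$ and $a_0/b_0=p_0/q_0$. Suppose that $b\in a_0\Z$ and $b_0\in a\Z$, and let $u$ be the order of $a$ modulo $a_0$. Then
\[
u^{-1}\gcd(p_0b_0/a,\,q)\le q-p .
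\]
\end{Cor}

\begin{proof}
We may assume $(a_0,b_0)=(p_0,q_0)$. Write $b=lp_0$, and $a=f/m$ in lowest terms. Then $f\mid q_0$ and $u=mp_0$. With $h=\gcd(f,l)$ we have $p=f/h$ and $q=ul/h$, and the left side equals $e=\gcd(q_0/f,l/h)$. Put $n=l/(he)$, so that $q=mnp_0e$. Since $hpe\mid q_0$, rule \eqref{sub} gives $(hp_0,hpe)\notin U$. If $e>q-p$, then $(mnp_0-1)e<p$. So \eqref{rec}, with $r=p$, leads from this point to $(hp/m,hnp_0e)=(a,b)$, a contradiction.
\end{proof}

\section{Windows with prescribed obstructions}\label{S:con}

This section and the next two are devoted to the converse.

\begin{Th}\label{th:main}
A set $U\subset\Pi_+$ is admissible if and only if for every $\varepsilon>0$ there is $g\in W_0$ with $\cF(g)=U\cup S_\varepsilon$. In particular, a set which contains some $S_\varepsilon$ is the frame set of a window in $W_0$ if and only if it is admissible.
\end{Th}

The ``if'' part follows from Lemma~\ref{l:limit} and Theorem~\ref{th:rec}. For the other part we may assume, after a dilation, that $\varepsilon=1$ and $U\supset S_1$. We need a window which is good on $U$ and fails at every point of the closed set
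\[
K=\{(a,b):1\le a\le b\}\setminus U .
\]
We shall prescribe a position $x$ and a null vector for each point of $K$. This imposes linear conditions on $g$.

\step{a} We first choose positions for which these conditions do not interact. Let $I_1,I_2,\dots$ be the closed intervals with rational endpoints.

\begin{Lemma}\label{l:theta}
There are disjoint compact sets $\Theta_i\subset I_i\times[0,i]^2$, projecting onto $[0,i]^2$, with the following property. Let $Z$ be the set of all sums
\[
\sum_{\nu=1}^n(m_\nu x_\nu+u_\nu a_\nu+v_\nu b_\nu),\qquad n\ge1,
\]
where $(x_\nu,a_\nu,b_\nu)$ are distinct points of $\Theta=\bigcup\Theta_i$, the coefficients are rational, and all $m_\nu\ne0$. Then $Z$ has measure zero and contains no rational number.
\end{Lemma}

\begin{proof}
Place the boxes $I_i\times[0,i]^2$ in separate copies of $\R^3$. We shrink them in countably many steps. After each step every set is compact, and its fibers over $[0,i]^2$ all contain intervals of a common positive length.

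One step is assigned to each choice of $l\in\N$, of linear forms $L_1,\dots,L_n$ with integer coefficients and nonzero $x$-coefficients, and of open rational boxes $Q_1,\dots,Q_n$ in these copies with disjoint closures. In this step we remove from $Q_\nu$ the points where
$ML_\nu\notin\Z+[\frac1{3nl},\frac2{3nl}]$.
A short interval in a fiber meets at most one $Q_\nu$, so the condition on the fibers survives if $M\in\N$ is large.

For the remaining points $\theta_\nu\in Q_\nu$, the sums $\sum L_\nu(\theta_\nu)$ lie in $M^{-1}(\Z+[\frac1{3l},\frac2{3l}])$ and in a bounded set independent of $l$. So they are not integers, and they fill a set of measure $O(1/l)$. Let $\Theta_i$ be what remains after all steps. Clearing denominators gives the assertions on $Z$, and the form $x_1-x_2$ gives disjointness.
\end{proof}

The first coordinate is injective on $\Theta$ and takes irrational values. Hence compact subsets of $\Theta$ are totally disconnected. For $\theta=(x_0,a_0,b_0)\in\Theta$ let $G_\theta=x_0+a_0\Z+b_0\Z\subset Z$. Any four points of a set $\Gamma$, and any three points of a progression, satisfy a nontrivial affine relation with integer coefficients. Therefore:
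\begin{itemize}
\item[(I1)] The sets $G_\theta$ are disjoint, and each $\Gamma$ meets at most three of them.
\item[(I2)] A progression with two points in $\bigcup G_\theta$ lies in $Z$. A progression with three points in $\bigcup G_\theta$ meets only one $G_\theta$.
\end{itemize}

Call a function \emph{flat} if it is locally Lipschitz and is constant near each point of $Z$. Every interval contains a compact set of positive measure disjoint from $Z$. Integrating its indicator gives a flat transition from $0$ to $1$. Thus disjoint closed sets can be separated by flat cutoffs. Consequently, a locally constant function on a closed set $E\subset Z$ has a flat extension with the same maximum modulus on each $[n,n+1]$, supported in any given open set containing its support.

\step{b} Next we choose the null vectors. Finitely supported ones do not suffice: if $b\in a\Z$, such a vector forces $g$ to vanish on a progression, and then $g$ fails for every $b$. At the troublesome rational ratios we therefore use periodic vectors, and near them long truncations. For $b_*\ge1$ let $\Lambda(b_*)$ be the closure of $\{a:(a,b)\in K\text{ for some }b\ge b_*\}$.

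\begin{De}
A \emph{scheme} consists of a number $b_*\ge1$, a closed set $T\subset\Theta$, and a sequence $\mu^\theta$ for each $\theta=(x_0,a_0,b_0)\in T$. The set $T$ is the disjoint union of a line part and finitely many compact cells. The cells lie over $K$, their projections cover $K\cap\{b<b_*\}$, and each cell is plain or resonant.
\begin{itemize}
\item The \emph{line part} is a closed set of points with $b_0=a_0$ and $a_0/3\le x_0\le2a_0/3$, on which $a_0$ takes exactly the values in $\Lambda(b_*)$. Here $\mu^\theta=\delta_0$.
\item On a \emph{plain cell} $\mu^\theta=\mu$ is constant. For some $N\ge2$ it is positive for $|k|<N$ and zero otherwise, and $\mu_k<\mu_0$ for $k\ne0$.
\item A \emph{resonant cell} carries a fraction $\bar p/\bar q$ and a positive $\bar p$-periodic sequence $\pi$ with $\pi_k<\pi_0$ for $\bar p\nmid k$. Put $\tau=b_0-\bar qa_0/\bar p$. If $\tau=0$, then $\mu^\theta=\pi$ and $\theta$ is called \emph{periodic}. If $\tau\neq0$, then $\mu^\theta_k=\pi_k(1-|k|/N)_+$. Here $N=N(\theta)\in\{2,4,8,\dots\}$ is locally constant, $|\tau|\le N^{-3}$, and $N\to\infty$ as $\tau\to0$.
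\end{itemize}
The nonperiodic points of the cells are called \emph{finite}, of \emph{width} $N$. We require that for some $\delta\in(0,1)$
\begin{equation}\label{reg}
p_0>4N^2/\delta\quad\text{whenever $\theta$ is finite and } a_0/b_0=p_0/q_0 .
\end{equation}
\end{De}

By Lemma~\ref{l:theta} there is a scheme with $b_*=1$ and no cells. At a finite rational point of a resonant cell we have $|\tau|\ge1/(\bar pp_0)$, so \eqref{reg} holds there as soon as $N>4\bar p/\delta$.

The \emph{orbit} of $\theta$ is $O_\theta=\{x_0+a_0j+b_0k:\mu^\theta_k\ne0\}$. Its points with a fixed $j$ form a \emph{$\theta$-row}. For finite $\theta$ these points are all distinct, by \eqref{reg}. The other orbits are progressions. In a resonant cell
\begin{equation}\label{near}
x_0+a_0j+b_0k=x_0+\frac{a_0}{\bar p}(\bar pj+\bar qk)+k\tau ,
\end{equation}
so $O_\theta$ lies within $N^{-2}$ of the progression $x_0+(a_0/\bar p)\Z$. Put
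\[
E=\bigcup_{\theta\in T}O_\theta,\qquad F=\bigcup_{\theta\ \rm finite}F_\theta,\qquad F_\theta=\{t\in O_\theta:\ N/2<|t|<N/2+b_0\}.
\]
If $\theta_n\to\theta$ and $O_{\theta_n}\ni t_n\to t$, then $t\in O_\theta$. Hence $E$ is closed, and the map $E\to T$ which sends $O_\theta$ to $\theta$ is continuous. The set $F$ is closed too, because the points of a given width form a compact set and $\pm N/2\notin G_\theta$.

The \emph{space of the scheme} is the space $X$ of flat $g\in W_0$ which vanish on $E\setminus F$ outside some bounded set and satisfy
\begin{equation}\label{con}
\sum_k\mu^\theta_k\,g(x_0+a_0j+b_0k)=0,\qquad j\in\Z,\ \theta\in T .
\end{equation}
Bars will denote closures in $W_0$. By Theorem A, $\cF(g)\cap K=\emptyset$ for all $g\in\overline X$.

\step{c} The space $X$ contains all flat bumps supported off $E$. It also contains the following functions.

\begin{Lemma}\label{l:block}
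Let $\theta$ lie in a cell, and let $\phi$ be a finitely supported function on $O_\theta$ satisfying \eqref{con} for this $\theta$. For every sufficiently small closed and open neighborhood $V$ of $\theta$ in the cell there is $w=w'+w''\in X$ with the following properties.
\begin{itemize}
\item $w'(x_1+a_1j+b_1k)=\phi(x_0+a_0j+b_0k)$ on the orbit of each $\theta_1=(x_1,a_1,b_1)\in V$, and $w'=0$ on the other orbits. If $V$ is small, $w'$ is supported in a prescribed neighborhood of the support of $\phi$.
\item The tail $w''$ is zero if $\theta$ is finite. If $\theta$ is periodic, $w''$ is a sum, over the widths $N$ occurring in $V$, of functions of norm $O(1/N)$ supported arbitrarily close to $F\cap\{|t|>N/2\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
For small $V$ the formula defines a locally constant function on $E$ with compact support; for periodic $\theta$ use \eqref{near}. Let $w'$ be a flat extension. It satisfies \eqref{con}, except possibly when $\theta$ is periodic and $\theta_1\in V$ is finite. In that case the $j$-th sum is
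\[
r_j=\sum_k\pi_k(1-|k|/N)_+\,\phi(x_0+a_0j+b_0k).
\]
Without the middle factor this sum is zero, and its nonzero terms lie in a range of $k$ of bounded length. So $r_j=O(1/N)$. Also $r_j=0$ unless $\xi=x_1+a_1j$ satisfies $|\xi|\le b_1N+O(1)$.

Suppose $r_j\neq0$, and let $t=\xi+b_1k$ be the point which has the sign of $\xi$ and satisfies $N/2<|t|<N/2+b_1$. For large $N$ we have $1-|k|/N\ge1/(4b_1)$, so $t\in F_{\theta_1}$. Put $w''(t)=-r_j/\mu^{\theta_1}_k=O(1/N)$, and put $w''=0$ on the rest of $E$. This function is locally constant, and for each $N$ it lives on two intervals of bounded length. A flat extension has the stated properties.
\end{proof}

\step{d} Let $C\subset U$ be compact. A scheme is \emph{adapted} to $C$ if \eqref{reg} holds with some $\delta\le\min_C(1-a/b)$, and if for all $(a,b)\in C$, $a_0\in\Lambda(b_*)$ and $u\in\N$
\begin{equation}\label{line}
a\notin a_0\Z,\qquad\text{and}\qquad b,\,ua\in a_0\Z\ \Rightarrow\ u(1-a/b)\ge1 .
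\end{equation}

\begin{Lemma}\label{l:adapt}
Every $g$ in the space of a scheme can be approximated in $W_0$ by elements of spaces of schemes adapted to $C$, with $b_*$ as large as we wish.
\end{Lemma}

\begin{proof}
Put $\delta=\min_C(1-a/b)$. We first show that \eqref{line} holds for all large $b_*$. In a violation, $a_0$ and all the integers involved are bounded. So otherwise there would be a violation with $a_0\in\bigcap_{b_*}\Lambda(b_*)$. Then $K$ contains points $(a_n,b_n)$ with $a_n\to a_0$ and $b_n\to\infty$. The points $(a_n,b_n/l)$, $l\in\N$, accumulate at every $(a_0,b_0)$, so no such point lies in $U$. Now $a\in a_0\Z$ contradicts \eqref{sub}, and the other violation contradicts Corollary~\ref{c:arith} with $b_0=pb$.

Fix such a large value $b_{**}>b_*$ and restrict the line part to $\Lambda(b_{**})$. From each resonant cell split off, as plain cells, the points of width at most $4\bar p/\delta$. The remaining resonant cells are left as they are. Choose an integer $R$ so that $g_R=g{\bf 1}_{[-R,R]}$ is close to $g$ in norm and coincides with $g$ on the orbits of all plain cells.

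If $(a,b)\in K$ and $b_*\le b\le b_{**}$, then $g$ vanishes on some progression $x+a\Z\subset Z$. By flatness, $g_R$ vanishes on $x'+a'\Z$ for all $(x',a')$ near $(x,a)$. By compactness and Lemma~\ref{l:theta} we can cover this part of $K$ by finitely many new cells on which $g_R$ satisfies \eqref{con} with the provisional vector $\mu=\delta_0$. They can be chosen disjoint from each other and from $T$, because the first coordinates of $T$ form a nowhere dense set. We count them as having width $2$.

Consider a plain or new cell, with vector $\mu$, and fix a small $\eta>0$. Only finitely many ratios $\bar p/\bar q$ attained in the cell violate \eqref{reg}. Turn a small closed and open neighborhood of the points of each such ratio into a resonant cell, with
\[
\pi_k=\eta+\sum_l\mu_{k+l\bar p}.
\]
Total disconnectedness allows us to choose the function $N(\theta)$. The sequence $\pi$ has the required maximum, since either $\mu=\delta_0$ or, by the old condition \eqref{reg}, $\mu$ is supported in $|k|<\bar p/2$. On the rest of the cell keep $\mu$, replacing $\delta_0$ by $\delta_0+\eta(\delta_1+\delta_{-1})$. The resulting scheme is adapted to $C$, and it stays so if we shrink the new resonant cells further.

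At a periodic or plain point $\theta$ of these cells, $g_R$ satisfies the new conditions \eqref{con} up to $O(\eta)$, and exactly in all $\theta$-rows but those meeting $[-R,R]$. Changing one value in each of these rows gives an exact solution $\phi_\theta$ on $O_\theta$. It differs from $g_R$ by $O(\eta)$, and only in a fixed bounded interval.

Apply Lemma~\ref{l:block} to each $\phi_\theta$, with $V$ so small that $w'=g_R+O(\eta)$ on the orbits of $V$. Finitely many of the sets $V$ cover the periodic points. Shrink the new resonant cells until they lie in the union of these sets and the tails on their orbits are small. Finitely many further sets $V$ cover the plain cells. Make all these sets disjoint. Define $\tilde g$ to be the corresponding $w$ on their orbits, and $g$ on all other orbits. Then $\tilde g-g$ is locally constant on the new set $E$, and it has a flat extension of small norm. Adding this extension to $g$ gives the required function.
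\end{proof}

\step{e} The following statement is proved in the next two sections.

\begin{Th}\label{th:dense}
If a scheme is adapted to $C$, then the functions which are good on $C$ are dense in $\overline X$.
\end{Th}

It implies Theorem~\ref{th:main}. Indeed, consider the closure in $W_0$ of the union of the spaces of all schemes. By Lemma~\ref{l:limit}(i), its elements fail at every point of $K$. For each compact $C\subset U$, those which are good on $C$ form an open dense subset, by Lemmas~\ref{l:limit}, \ref{l:adapt} and Theorem~\ref{th:dense}. By Baire's theorem some element is good on all of $U$, and its frame set is $U$.

\section{General position at rational densities}\label{S:rat}

Fix a scheme adapted to $C$. Let $\ell$ be an upper bound for $b$ on $C$ and for $b_0$ on the cells. The word \emph{generic} means outside a set of first category.

\begin{Lemma}\label{l:sard}
Let $Y\subset W_0$ be a linear subspace and $\Sigma$ a $\sigma$-compact metric space. Let $\Phi:\Sigma\times\overline Y\to\C^n$ be continuous, and affine in the second variable. Suppose that, for each finite-dimensional $Y'\subset Y$, the restrictions $\Phi(\sigma,\cdot)|_{Y'}$ form a set of zero $2\rho$-dimensional Hausdorff measure. Then a generic $w\in\overline Y$ satisfies $\Phi(\sigma,w)\ne0$ for all $\sigma$ at which $\Phi(\sigma,\cdot)$ has rank at least $\rho$.
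\end{Lemma}

\begin{proof}
It suffices to treat a compact set of such $\sigma$. The condition on $w$ is then open. Given $w_0\in Y$, choose a finite-dimensional $Y'\ni w_0$ on which all the ranks are at least $\rho$. Fix a basis of $Y'$, a minor of order $\rho$, and the coordinates of $w$ which do not enter this minor. Where the minor is nonzero, the equation $\Phi(\sigma,w)=0$ determines the other $\rho$ coordinates as a smooth function of $\Phi(\sigma,\cdot)|_{Y'}$. So they lie in a null subset of $\C^\rho$. By Fubini's theorem almost every $w\in Y'$ satisfies the condition.
\end{proof}

We apply this lemma to countably many families of possible null vectors $c$. A vector from an $m$-dimensional space, normalized to have one coordinate equal to $1$, contributes $2m-2$ real parameters.

Let $a/b=p/q$, $c\in\cC_z$, and let $y$ satisfy $y_{j+q}=zy_j$. Then $\nu(t_{jk})=y_jc_k$ is a well-defined function on $\Gamma$, which we extend by zero. We have
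\begin{equation}\label{pair}
\sum_{j=0}^{q-1}y_j\,(P_w(\omega)c)_j=\sum_{t\in\Gamma}\nu(t)w(t),\qquad \nu(t+pb)=z\nu(t).
\end{equation}
The next lemma is the place where admissibility is decisive.

\begin{Lemma}\label{l:key}
Let $(a,b)\in C$, $0\ne c\in\cC_z$ and $\theta\in T$. Let $\cN$ be the space of all $y$ for which $\nu$ vanishes off $O_\theta$ and is proportional to $\mu^\theta$ on each $\theta$-row. Then one of the following holds.
\begin{itemize}
\item[{\rm(i)}] $\dim\cN\le q-p$, with strict inequality if $\theta$ is finite.
\item[{\rm(ii)}] $\dim\cN\le q/2$, and $c$ lies in one of finitely many subspaces of dimension at most $p/2$, which depend only on $p$, $z$ and the scheme. These are coordinate subspaces unless $\theta$ is periodic, and in that case $z$ is a root of unity.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that $\cN\neq0$ and take $0\ne y\in\cN$. The function $|\nu|$ has period $pb$ and attains its maximum only on $x_0+a_0\Z$. Hence $pb=qa\in a_0\Z$. After renumbering, $x$ is a maximum point, so $y_0c_0\ne0$. Let $u$ and $v$ be the orders of $a$ and $b$ modulo $a_0$. Then $u\mid q$ and $v\mid p$, so they are coprime, and
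\begin{equation}\label{split}
aj+bk\in a_0\Z\iff u\mid j\ \text{ and }\ v\mid k .
\end{equation}
Each element of $\cN$ is determined by its values on $u\Z$, because $\nu$ is determined by its values on $x+a_0\Z$. Thus $\dim\cN\le q/u$.

If $\theta$ is in the line part, then $u\ge2$ by \eqref{line}, and $c$ is supported in $v\Z$. For $v\ge2$ this gives (ii). For $v=1$, \eqref{line} gives $q/u\le q-p$, that is, (i).

Now let $\theta$ lie in a cell. Since $\nu(x+b_0)\ne0$, we can write $b_0=aj_0+bk_0$. In particular $a_0/b_0=p_0/q_0$ is rational. We claim that $\dim\cN\le q/2$. This is clear for $u\ge2$. If $u=1$, every $y\in\cN$ satisfies
\[
\mu^\theta_0\,c_{k_0}\,y_{j+j_0}=\mu^\theta_1\,c_0\,y_j ,
\]
so $\dim\cN\le\gcd(j_0,q)$. Here $q\nmid j_0$, since otherwise $a\in a_0\Z$ and $b_0\in b\Z$, contrary to \eqref{sub}. This proves the claim.

Suppose that $\theta$ is finite. If $u>1/\delta$, then $\dim\cN<\delta q\le q-p$. Otherwise $v\ge\delta p_0>4N$, because $p_0\mid uv$. The orbit consists of fewer than $2N$ classes modulo $a_0$, so $c$ is supported in fewer than $2N$ classes modulo $v$. This gives (ii).

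Suppose that $\theta$ is periodic. Then $\nu$ has period $p_0b_0\in d\Z$, so $z$ is a root of unity. Also $\nu(t+b_0)=\lambda(t)\nu(t)$, where $\lambda$ is $a_0$-periodic and its values are ratios of entries of $\pi$. On the zeroth row this reads
\[
y_{j_0}\,c_{k+k_0}=\lambda(x+bk)\,y_0\,c_k .
\]
Thus $c$ lies in an eigenspace of one of finitely many weighted shifts on $\cC_z$. By \eqref{split} it is supported in $v\Z+k_0\Z$. The subspace so described has dimension at most $\min(p/v,\gcd(k_0,p))$. This gives (ii), unless $v=1$ and $p\mid k_0$. In the remaining case $b\in a_0\Z$ and $b_0\in a\Z$, and every $y\in\cN$ has period $p_0b_0/a$. Hence $\dim\cN\le u^{-1}\gcd(p_0b_0/a,q)$, and Corollary~\ref{c:arith} gives (i).
\end{proof}

\begin{Lemma}\label{l:rat}
Let $C_1=\{(a,b)\in C:a/b=p/q\}$. The functions which are good on $C_1$ are dense in $\overline X$.
\end{Lemma}

\begin{proof}
Let $\omega$ range over $[0,\ell]\times C_1$. Let $\cD$ be the set of those $\omega$ for which $\Gamma$ contains two points of one periodic or line orbit at distance at most $p\ell$. Such a pair can be found in $[0,2p\ell]$, so $\cD$ is compact. The union $D$ of the corresponding sets $\Gamma$ is closed. By (I2), it lies in $Z$ and is disjoint from $F$.

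\step{a} We first treat $\omega\in\cD$. The elements of $X$ which vanish on $D$ outside a bounded set form a subspace $Y$. It is dense: multiply by a flat cutoff equal to $1$ on $[-R,R]\cup F$ and to $0$ on $D\setminus(-R-1,R+1)$, with $R$ large. For $w\in Y$, the matrix $P_w(\omega)$ is locally constant on $\cD$.

Let $\rho$ be the rank of $w\mapsto P_w(\omega)c$ on $Y$, where $0\neq c\in\cC_z$. If the sum \eqref{pair} vanishes for all $w\in Y$, then $y\in\cN$ for the single orbit which $\Gamma$ meets. This follows by testing on bumps and on the functions of Lemma~\ref{l:block}, with tails supported off $D$. Hence $\rho\ge q-\dim\cN$.

By Lemma~\ref{l:key}, $c$ lies in one of our subspaces, possibly $\cC_z$ itself, of dimension $m\le\rho$. Only the parameters $z$ and $c$ count, and there are at most $2m-1<2\rho$ of them. By Lemmas~\ref{l:bloch} and \ref{l:sard}, a generic element of $\overline X$ has no null vector on $\cD$. This is an open condition, since it says that a continuous family of $q\times p$ matrices has full rank on a compact set. So we may start from a function $g\in X$ which satisfies it.

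For the same reason there are a neighborhood $\cV$ of $\cD$ and $\kappa>0$ with the following property. If $\omega\in\cV$, no function within distance $\kappa$ of $g$ in $\ell^1(\Gamma)$ gives a matrix with a null vector.

\step{b} If $R$ is large and $\omega\notin\cV$, then $\Gamma$ has at most two points in $F\setminus[-R,R]$. Indeed, three such points lie in a single $F_\theta$, by (I2). Two of them, $t$ and $t+\Delta$, satisfy $d\le\Delta\le\ell$. The width $N$ of $\theta$ tends to infinity with $R$. By \eqref{near}, the points $t+l\Delta\in\Gamma$ with $l=O(N)$ lie within $O(1/N)$ of $x_0+(a_0/\bar p)\Z$, and two consecutive ones lie in $[0,2\ell]$. If this happened for arbitrarily large $R$, a limit would give a point of $\cD$ outside $\cV$.

\step{c} Write $g=f+h$ with flat $f$ and $h$, where $f$ has compact support and $h$ is supported in $|t|>R$. For large $R$, the function $h$ has small norm and vanishes on $E\setminus F$. Now let $Y$ be the space of compactly supported elements of $X$. We claim that for a small generic $w\in\overline Y$, no limit matrix of $f+w$ and $h$ on $C_1$ has a null vector.

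For $\omega\in\cV$ this follows from (a). Let $\omega\notin\cV$. A nonzero $\nu$ which annihilates $Y$ is supported in $E$, hence in one orbit. Since $\omega\notin\cD$, the corresponding $\theta$ is finite, and $y\in\cN$ by Lemma~\ref{l:block}. By Lemma~\ref{l:key}, $c$ therefore lies in a coordinate subspace of dimension $m$, where either $m=p<\rho$, or $m\le p/2<q/2\le\rho$. In both cases $\rho\ge m+1$.

It remains to count the parameters other than $c$. On a finite-dimensional $Y'\subset Y$ the dependence on them is locally Lipschitz. There are three cases, according to the number of points of $\Gamma$ in $F\setminus[-R,R]$.
\begin{itemize}
\item With no such point, the parameters are $(x,a,z)$.
\item With one point $t$, they are $(t,a,z,s)$, and $t$ lies in the null set $F$.
\item With two points, $\Gamma\subset Z$ by (I2). By flatness the matrix is locally constant in $\omega$ on this family, and the parameters are $(z,s_1,s_2)$.
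\end{itemize}
In each case they form a null subset of $\R^4$. Since $4+(2m-2)\le2\rho$, Lemma~\ref{l:sard} proves the claim.

By Lemma~\ref{l:limit}(ii), $f+w+\chi h$ is good on $C_1$ for a suitable flat cutoff $\chi$ equal to $1$ on $F$. This function lies in $\overline X$ and is within $\|w\|+\|h\|$ of $g$.
\end{proof}

\section{General position near irrational densities}\label{S:irr}

Here there are enough rows to discard all those which meet the tails.

\begin{Lemma}\label{l:irr}
Every point of $C$ with irrational $a/b$ has a compact neighborhood $C_1$ in $C$ such that the functions which are good on $C_1$ are dense in $\overline X$.
\end{Lemma}

\begin{proof}
Call $t\in O_\theta$ \emph{rigid} if $\theta$ is in the line part or $b_0\in b\Z$. Periodic and line orbits are counted as having infinite width.

\step{a} There is a constant $A$ with the following property. For every large integer $B$ there are $N_B$, exceeding the widths of all plain cells, and a neighborhood of our point in $C$ on which:
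\begin{itemize}
\item[(1)] every rational $a/b$ has denominator greater than $B$;
\item[(2)] if $O_\theta$ has width greater than $N_B$ and $I$ is an interval of length $\ell$, then at most $A$ of any $B$ consecutive rows meet $O_\theta\cap I$;
\item[(3)] no such orbit contains two consecutive rigid points of a column;
\item[(4)] no $2N_B$ consecutive points of a column are all rigid.
\end{itemize}

Indeed, near our point there is $\sigma>0$ with $|aj+bk|\ge\sigma$ for $0<|j|\le B$ and all $k$. This gives (1). By \eqref{near}, $O_\theta\cap I$ is covered by a bounded number $A$ of intervals of length $2N_B^{-2}$. For large $N_B$ this gives (2).

For line orbits, (3) follows from \eqref{line}. In a resonant cell, two consecutive points give $a=ia_0/\bar p+O(N_B^{-2})$ with a bounded integer $i$. Then $\bar qa=ib_0+O(N_B^{-2})$. If $b_0\in b\Z$, $B\ge\bar q$ and $N_B$ is large, this contradicts the choice of $\sigma$.

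If (4) fails, the points lie in one orbit by (I2), and its width is $N\le N_B$ by (3). Two of the first $2N$ points are congruent modulo $a_0$, so $ua\in a_0\Z$ for some $0<u<2N$. Also $a\equiv b_0k_1$ modulo $a_0$, with $|k_1|<2N$. Then $uk_1b_0\in a_0\Z$, and \eqref{reg} forces $k_1=0$. So $a\in a_0\Z$ and $b_0\in b\Z$, contrary to \eqref{sub}.

\step{b} Fix a large $B$ with $\lfloor B/3\rfloor-6A\ge96A/\delta$. Call an orbit \emph{short} if its width is at most $N_B$. By (I1), the number of points of $\Gamma\cap[-B\ell,B\ell]$ on short orbits is bounded by a constant $A_1$. Next fix $B'>B$ with
\[
\lfloor B'/(2N_B)\rfloor-6A>8A_1/\delta ,
\]
and take $N_{B'}\ge N_B$. Let $C_1$ be a compact neighborhood on which (a) holds for both $B$ and $B'$.

For an integer $R>(B'+2)\ell+N_{B'}$, let $Y$ consist of those $w\in X$ which vanish at $\pm R$ and on $E\setminus(F\cup[-R,R])$. Since $\pm R\notin E$, every element of $X$ is close to an element $g\in Y$ for all large $R$, with $g{\bf 1}_{|t|>R}$ of small norm. For $w\in\overline Y$ put $w_R=w{\bf 1}_{[-R,R]}$. \emph{Discard} the rows which meet $F\setminus[-R,R]$, and let $P'_w(\omega)$ consist of the remaining rows of $P_{w_R}(\omega)$.

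We shall show that for generic $w\in\overline Y$, no $P'_w(\omega)$ with $(a,b)\in C_1$ has a null vector. This suffices. Indeed, every limit matrix of $w_R$ and $w-w_R$ contains the rows of some $P'_w(\omega)$. So by Lemma~\ref{l:limit}(ii), $w_R+\chi(w-w_R)$ is good on $C_1$ for a suitable flat $\chi$ equal to $1$ on $F$. This function lies in $\overline X$, and it is close to $g$ if $w$ is.

\step{c} Let $c$ be a null vector of $P'_w(\omega)$. If $a/b=p/q$, we may take $c\in\cC_z$ by Lemma~\ref{l:bloch}, and we count rows modulo $q$ and columns modulo $p$.

Let $a/b$ be irrational. Call the $j$-th row \emph{empty} if $c_k=0$ whenever $|t_{jk}|<R$. Such a row splits $c$ into two parts, each of which is annihilated separately. So if there are empty rows arbitrarily far in both directions, we may take $c$ finitely supported.

Otherwise all rows on some half-line are nonempty. By (I1), only finitely many rows are discarded or meet $E\cap[-R,R]$. Take $n$ consecutive nonempty rows beyond those. They involve $m\le(na+2R)/b+1$ columns, and $m<n$ for large $n$. Bumps supported off $E$ show that the corresponding $n$ equations have rank $n$ in $w$. There are $3+(2m-2)<2n$ parameters, so Lemma~\ref{l:sard} excludes this case for generic $w$.

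\step{d} It remains to treat vectors $c$ with a finite number $m$ of nonzero coordinates, counted modulo $p$ in the rational case. Together with $(x,a,b)$ or $(x,a,z)$ they give $2m+1$ parameters. By Lemma~\ref{l:sard} it is enough to prove that the rank $\rho$ of $w\mapsto P'_w(\omega)c$ on $Y$ exceeds $m$.

Consider a point $t=t_{jk}$ with $c_k\ne0$ and $|t|<R-\ell$, in a row which is not discarded. If $t\notin E$, a bump at $t$ puts the $j$-th coordinate vector in the range. If $t\in O_\theta$ is not rigid, its $\theta$-row contains a neighbor $t\pm b_0$, which is not in the $j$-th row. Apply Lemma~\ref{l:block} to a function $\phi$ supported on these two points, with the tail outside $[-R,R]$. We get a vector in the range with at most two nonzero entries, one of them the $j$-th. In both cases we call the row \emph{active}. A basis chosen from these vectors must cover all active rows. Hence there are at most $2\rho$ active rows.

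The $m$ disjoint intervals $-x-bk+[0,b)$ with $c_k\ne0$ meet at least $mb/a$ of the intervals $aj+[0,a)$. In the rational case this count is made on $\R/pb\Z$. So the set $J$ of rows containing a point $t_{jk}\in(-\ell,\ell)$ with $c_k\ne0$ has at least $(1+\delta)m$ elements. Cover $J$ by $n$ blocks of $B$ consecutive rows, each block starting in $J$, so that no row is covered more than twice.

By (I1) and (2), each block has at most $6A$ discarded rows. It has at most $6A$ rows which meet, inside $(-\ell,\ell)$, an orbit that is not short. Counting coordinate vectors, we get
\[
\rho\ge(1+\delta)m-12An-A_1 .
\]
In each block follow the column which puts its first row in $J$. By (I2) and (3), of any three consecutive points one is not rigid or lies on a short orbit. Counting active rows, we get
\[
2\rho\ge\tfrac n2\big(\lfloor B/3\rfloor-6A\big)-A_1\ge 48An/\delta-A_1 .
\]
Together these give $(1+\delta/2)\rho\ge(1+\delta)m-2A_1$. So $\rho\le m$ would imply $\rho\le4A_1/\delta$.

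On the other hand, follow one column with $c_k\ne0$ through $B'$ consecutive rows, starting in $(-\ell,\ell)$. By (4), and by (2) for $B'$, at least $\lfloor B'/(2N_B)\rfloor-6A$ of these rows are active. Thus $\rho>4A_1/\delta$, and therefore $\rho>m$.
\end{proof}

Countably many of the compact sets $C_1$ from Lemmas~\ref{l:rat} and \ref{l:irr} cover $C$. For each of them the good functions form an open dense subset of $\overline X$. Baire's theorem now gives Theorem~\ref{th:dense}, and with it Theorem~\ref{th:main}.

\section{Examples}\label{S:ex}

\step{a} Take $p=1$, $r=3$, $e=2$ in \eqref{rec}. Any window which fails at a point with $\alpha\beta=1/6$ also fails at $(3\alpha,3\beta/2)$ and at $(3\alpha/2,3\beta)$.

\step{b} Take $p$ odd, $r=2p-1$, $e=2$ and $m=n=1$. The law leads from $\alpha\beta=p/(4p-2)$ to $\alpha\beta=(2p-1)/(2p)$. So a window which fails on a neighborhood of a point with $\alpha\beta=1/4$ must fail on arcs of infinitely many of the hyperbolas of Lyubarskii and Nes, whether or not it is odd.

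\step{c} By \eqref{mono}, a point with $\alpha\beta\ge1/2$ has no consequences in $\Pi_+$ other than itself. Hence every relatively closed subset of $\{1/2\le\alpha\beta<1,\ \alpha\ge\varepsilon\}$ equals $\Pi_+\setminus\cF(g)$ for some $g\in W_0$.

\step{d} For finite sets the two rules are complete even among test functions.

\begin{Cor}\label{c:smooth}
Let $H\subset\Pi_+$ be finite and $C\subset\Pi_+$ compact. There is $g\in C_c^\infty(\R)$ which is good on $C$ and fails at every point of $H$ if and only if no point of $C$ can be reached from $H$ by a finite, possibly empty, chain of the rules \eqref{sub} and \eqref{rec}.
\end{Cor}

\begin{proof}
Only sufficiency needs proof. By \eqref{mono}, finitely many points of $\Pi_+$ can be reached from $H$. Their complement $U$ is admissible and contains some $S_\varepsilon$. By Lemma~\ref{l:adapt} and Theorem~\ref{th:dense}, there are a scheme whose cells cover $H$ and a function $g\in X$ which is good on $C$. Choose one $\theta$ over each point of $H$. The union of their orbits is locally finite, and $g$ is nonzero at only finitely many of its points. Approximate $g$ by a test function with the same values on these orbits, and apply Lemma~\ref{l:limit}(i).
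\end{proof}

\section{Conjecture}\label{S:conj}

Theorem~\ref{th:main} has two limitations. First, its windows are only shown to lie in $W_0$. Lemma~\ref{l:limit}(ii) uses arbitrarily sharp cutoffs, which cost nothing in $W_0$ but are not bounded in $M^1$. Corollary~\ref{c:smooth} suggests that this is a defect of the method.

\medskip\noindent{\bf Conjecture.}\quad{\em For every admissible $U$ and every $\varepsilon>0$ there is $g\in M^1(\R)$ with $\cF(g)=U\cup S_\varepsilon$.}

\medskip Second, we do not know whether the strip $S_\varepsilon$ can be removed. Failure near both axes can force both $g$ and $\hat g$ to vanish on uncountably many progressions. An uncertainty principle may then impose a further restriction, of a global nature.

\begin{thebibliography}{99}
\bibitem{BKL} Yu. Belov, A. Kulikov, Yu. Lyubarskii, Gabor frames for rational functions, \emph{Invent. Math.} 231 (2023).
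\bibitem{BHW} J. Benedetto, C. Heil, D. Walnut, Differentiation and the Balian--Low theorem, \emph{J. Fourier Anal. Appl.} 1 (1995).
\bibitem{DS} X.-R. Dai, Q. Sun, The $abc$-problem for Gabor systems, \emph{Mem. Amer. Math. Soc.} 244 (2016), no. 1152.
\bibitem{TP} J. de Dios Pont, K. Gr\"ochenig, L. Liehr, I. Shafkulovska, M. A. Taylor, Gabor frames of totally positive functions: a complete characterization, arXiv:2608.04992.
\bibitem{FP} M. Faulhuber, P. Petersen, The frame set of the first Hermite function, arXiv:2609.02610.
\bibitem{FK} H. G. Feichtinger, N. Kaiblinger, Varying the time-frequency lattice of Gabor frames, \emph{Trans. Amer. Math. Soc.} 356 (2004).
\bibitem{Gr1} K. Gr\"ochenig, The mystery of Gabor frames, \emph{J. Fourier Anal. Appl.} 20 (2014).
\bibitem{Gr2} K. Gr\"ochenig, Partitions of unity and new obstructions for Gabor frames, arXiv:1507.08432.
\bibitem{GRS} K. Gr\"ochenig, J. L. Romero, J. St\"ockler, Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions, \emph{Invent. Math.} 211 (2018).
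\bibitem{HLV} A. Horst, J. Lemvig, A. E. Videb\ae k, On the non-frame property of Gabor systems with Hermite generators and the frame set conjecture, arXiv:2311.01547.
\bibitem{Ko} T. W. K\"orner, Besicovitch via Baire, \emph{Studia Math.} 158 (2003).
\bibitem{Le} J. Lemvig, On the Gabor frame set of polynomial--Gaussian windows, arXiv:2611.05337.
\bibitem{LeN} J. Lemvig, K. H. Nielsen, Counterexamples to the B-spline conjecture for Gabor frames, \emph{J. Fourier Anal. Appl.} 22 (2016).
\bibitem{LST} L. Liehr, I. Shafkulovska, M. A. Taylor, Derivatives of theta functions and a problem of Lyubarskii and Nes, arXiv:2609.27846.
\bibitem{Ly} Yu. Lyubarskii, Frames in the Bargmann space of entire functions, \emph{Adv. Soviet Math.} 11 (1992).
\bibitem{LN} Yu. Lyubarskii, P. G. Nes, Gabor frames with rational density, \emph{Appl. Comput. Harmon. Anal.} 34 (2013); arXiv:1108.2684.
\bibitem{My} J. Mycielski, Independent sets in topological algebras, \emph{Fund. Math.} 55 (1964).
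\bibitem{SYC} T. Sauer, J. A. Yorke, M. Casdagli, Embedology, \emph{J. Stat. Phys.} 65 (1991).
\bibitem{SW} K. Seip, R. Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space II, \emph{J. Reine Angew. Math.} 429 (1992).
\bibitem{ZZ} M. Zibulski, Y. Y. Zeevi, Analysis of multiwindow Gabor-type schemes by frame methods, \emph{Appl. Comput. Harmon. Anal.} 4 (1997).
\end{thebibliography}

\end{document}
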